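\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Area}{Area}

\title[Compact embedded $H$-surfaces in $\s^2\times\R$]{A short construction of
compact embedded constant mean curvature surfaces in $\s^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C30}
\keywords{Constant mean curvature, embeddedness, conjugate constructions,
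Abresch--Rosenberg differential}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Manzano and Torralbo that $\s^2\times\R$
contains compact embedded surfaces of every genus with constant mean curvature
$0<H<\frac12$, and of their existence theorem for surfaces with the symmetries of a
regular tessellation. The sign of the Abresch--Rosenberg differential on the
boundary of the fundamental piece yields both the solution of the period problem
and embeddedness. We also reach $H=\frac12$ and correct one assertion about limits:
the family degenerates to two tangent spheres as $H$ tends to $\frac12$ from above,
and not from below.
\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem, round spheres are the only compact embedded surfaces with
constant mean curvature $H$ ($H$-surfaces, for short) in $\R^3$. Positive ambient
curvature allows many more. Lawson~\cite{Law} embedded every closed orientable
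surface minimally in $\s^3$. In the same paper he obtained doubly periodic
$H$-surfaces in $\R^3$ by conjugating solutions of Plateau problems, a method
developed further in~\cite{GB}. Daniel's correspondence~\cite{Dan} makes it available
in $\M^2(\epsilon)\times\R$, where $\M^2(\epsilon)$ is the simply connected space form of
dimension two and curvature $\epsilon\in\{-1,0,1\}$; see the survey~\cite{CMT}.

In $\s^2\times\R$ there are rotational $H$-spheres and $H$-tori for every $H>0$.
Manzano~\cite{Man} showed that a compact embedded $H$-surface with $0<H<\frac12$ is a
bigraph over the complement of finitely many convex disks. Manzano and
Torralbo~\cite{MT20}, building on~\cite{MT14}, then realized every genus. The purpose
of this note is to simplify their proof.

Let $m,k\geq2$ be integers, not both equal to $2$, and let $\epsilon$ be the sign of
$\frac1k+\frac1m-\frac12$. The $(m,k)$-tessellation divides $\M^2(\epsilon)$ into regular
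$m$-gons, with $k$ of them around each vertex. Its symmetry group is generated by
the reflections in the sides of a triangle $T=abc$, where
\begin{itemize}
\item $a$ is a vertex of the tessellation, and the angle at $a$ is $\frac\pi k$;
\item $b$ is the midpoint of an edge, and the angle at $b$ is $\frac\pi2$;
\item $c$ is the center of a polygon, and the angle at $c$ is $\frac\pi m$.
\end{itemize}
Let $\ell_0$ be the length of $ab$, and set
\[
\alpha(m,k)=\frac{\sin\frac\pi k+\cos\frac\pi m}{\epsilon(\sin\frac\pi k-\cos\frac\pi m)}
\quad\text{if }\epsilon\neq0,\qquad \alpha(m,k)=\frac4{\ell_0^2}\quad\text{if }\epsilon=0.
\]
A Euclidean tessellation can be shrunk, so every $H>0$ is covered below when
$\epsilon=0$. Define $H_*>0$ by $4H_*^2=\alpha(m,k)$. The $H_*$-spheres centered at the
vertices of the tessellation, at height zero, touch each other at the midpoints
of the edges. We call their union the \emph{stack}.

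\begin{theorem}\label{thm:tess}
If $0<4H^2<\alpha(m,k)$, there is a connected, properly immersed $H$-surface
$\Sigma_{H,m,k}$ in $\M^2(\epsilon)\times\R$, invariant under the symmetries of the
$(m,k)$-tessellation and under reflection in $\M^2(\epsilon)\times\{0\}$. Moreover:
\begin{enumerate}
\item[(a)] As $H\to0$, it converges to $\M^2(\epsilon)\times\{0\}$, smoothly and with
multiplicity two away from the centers of the tessellation.
\item[(b)] Let $k\geq3$. The construction also works for $H=H_*$, and for a sequence
$H_n\downarrow H_*$ along which the surfaces converge to the stack. No sequence of the
surfaces with $H\uparrow H_*$ converges to the stack.
\end{enumerate}
\end{theorem}

Convergence is meant locally in Hausdorff distance. The surfaces are those
of~\cite{MT20}, and $\Sigma_{H,m,k}$ denotes any solution of the period problem.

Item (b) departs from~\cite[Theorems 1.1(b) and 1.2(a)]{MT20}, where the stack is said
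to be the limit as $H\uparrow H_*$. \emph{That assertion is false for these surfaces}, so we
disprove it and prove the corrected version. The period does tend to the radius of
the sphere when the initial contour degenerates, as observed in~\cite{MT20}, but it
does so from above (Lemma~\ref{lem:above}). For $k=2$, \cite{MT20} refers instead to
the horizontal unduloids of~\cite{MT14}. These too are known to reach the stack as
$H\downarrow H_*$ \cite[Theorem 1.2]{MT22}.

The main result concerns $m=2$, where $\epsilon=1$ and $H_*=\frac12$.

\begin{theorem}\label{thm:emb}
For $g\geq2$ and $0<H\leq\frac12$, the surface $\Sigma_{H,2,g+1}\subset\s^2\times\R$ is a compact
orientable embedded bigraph of genus $g$. Moreover:
\begin{enumerate}
\item[(a)] As $H\to0$, it converges to a double slice with $g+1$ singular points
equally spaced on a great circle. Two $\frac12$-spheres tangent along their equator
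are a limit of surfaces $\Sigma_{H,2,g+1}$ with $H\downarrow\frac12$, but not with $H\uparrow\frac12$.
\item[(b)] If $g=2n-1$, it is invariant under the antipodal map of $\s^2$ and descends
to a two-sided non-orientable embedded $H$-surface of genus $2n$ in
$\R\mathrm{P}^2\times\R$.
\end{enumerate}
\end{theorem}

We keep from~\cite{MT14,MT20} the initial contour and the use of the intermediate
value theorem, and replace the analysis of the conjugate piece. In~\cite{MT20} one
first locates the horizontal points of the piece. The period problem is then solved
in three cases, according to the sign of $4H^2+\epsilon$, with barriers in two of them
and explicit spheres in the third. Embeddedness requires a subharmonic function and
two length estimates, one of which uses a foliation by Plateau solutions.

Here all of this is replaced by one observation. On a quadrilateral bounded by
curves of symmetry, Liouville's theorem determines the Abresch--Rosenberg
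differential up to a real factor, so it has the same sign on opposite sides
(Lemma~\ref{lem:sign}). On one side the sign is a differential inequality, which solves
the period problem in all cases at once. On the opposite side it is a curvature
bound, which gives embeddedness through the Gauss--Bonnet formula. Existence and
embeddedness for $H<\frac12$ do not use Section~\ref{sec:limits}, which deals with the
limits.

Counting zeros of a holomorphic differential is Hopf's idea, and it has been applied
to symmetric surfaces in space forms, for instance in~\cite{Law,BHS}. The convexity
given by Lemma~\ref{lem:sign} was obtained by other means in~\cite{Man}, and the lower
bound in Lemma~\ref{lem:period} was obtained with barriers in~\cite{MT20} for
$4H^2+\epsilon<0$. Lemma~\ref{lem:curve} starts from a symmetric version of the hemisphere
lemma in~\cite{Horn}. We do not decide whether the surfaces are embedded when
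$H>\frac12$ or $\epsilon\leq0$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa=4H^2+\epsilon$. We put $\Lambda=\pi/\sqrt\kappa$ if $\kappa>0$, and $\Lambda=\infty$
otherwise. Let $\sn_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and let
$\cs_\kappa=\sn_\kappa'$ and $\tn_\kappa=\sn_\kappa/\cs_\kappa$. Then $\cs_\kappa^2+\kappa\sn_\kappa^2=1$ and
$\cs_\kappa(s)=1-2\kappa\sn_\kappa^2(\frac s2)$. The trigonometry of $T$ gives
\begin{equation}\label{eq:T}
\cs_\epsilon(\ell_0)\sin\tfrac\pi k=\cos\tfrac\pi m,\qquad
\alpha(m,k)=\tn_\epsilon^{-2}(\tfrac{\ell_0}2)=\sn_\epsilon^{-2}(\tfrac{\ell_0}2)-\epsilon.
\end{equation}

We use the standard model of the homogeneous space $\E(\kappa,H)$, with metric
\[
\mu^2(\df x^2+\df y^2)+\bigl(\df z+H\mu(y\,\df x-x\,\df y)\bigr)^2,\qquad
\mu=\bigl(1+\tfrac\kappa4(x^2+y^2)\bigr)^{-1}>0.
\]
It fibers over $\M^2(\kappa)$, with the antipode of the origin removed if $\kappa>0$. Along a
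horizontal curve, $z$ increases by $2H$ times the signed area swept out by the
segment from the origin to the projection of the curve. A graph $z=w$ is minimal
if and only if
\begin{equation}\label{eq:mse}
\operatorname{div}X_w=0,\qquad X_w=\frac{\nabla w+Z}{\sqrt{1+|\nabla w+Z|^2}},
\end{equation}
where $Z$ is dual to $H\mu(y\,\df x-x\,\df y)$. Constants are solutions. We will use the
following general results.
\begin{enumerate}[(i)]
\item \emph{Plateau problem.} Let $\Delta$ be a compact convex geodesic triangle in the
base. A closed polygon made of horizontal lifts of its sides and a vertical segment
over one vertex bounds an embedded disk of least area in $\Delta\times\R$, whose interior
is a graph over the interior of $\Delta$; see \cite{MY}, \cite[Proposition 2]{MT14} and
\cite[\S4]{DMN}. Half-turns about the sides extend the disk smoothly across them, and
across every corner whose angle is of the form $\pi/n$ \cite[\S2.2]{MT14}.

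\item \emph{Sister surfaces.} A simply connected minimal surface in $\E(\kappa,H)$ has an
isometric immersion $\phi=(F,h)$ into $\M^2(\epsilon)\times\R$ with mean curvature $H$ and the
same angle function $\nu=\langle N,\partial_t\rangle$, where $N$ is the unit normal. Its traceless
shape operator and the tangent part of the vertical field are the original ones
rotated by $\frac\pi2$. These data determine $\phi$ up to isometries, by integration of
a linear system~\cite[Theorem 5.2]{Dan}. Horizontal (resp.\ vertical) geodesics become
curves along which $\phi$ meets a vertical plane (resp.\ a slice) orthogonally, and
half-turns become mirror symmetries~\cite[Lemmas 1 and 2]{MT14}.

\item \emph{Holomorphic differential.} On an $H$-surface in $\M^2(\epsilon)\times\R$ with
second fundamental form $\mathrm{II}$, the $(2,0)$-part $Q$ of
$q=2H\,\mathrm{II}-\epsilon\,\df h\otimes\df h$ is holomorphic~\cite{AR}.

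\item \emph{Interior estimates.} Bounded solutions of~\eqref{eq:mse} have interior bounds
on all derivatives, locally uniform in $H$ \cite{Sim}. A minimal graph is stable, so
its shape operator at a point at distance $d\leq1$ from the boundary has norm
$O(1/d)$, again locally uniformly in $H$ \cite[Main Theorem]{RST}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:tess}}

\subsection{The fundamental piece}
Call $(H,\lambda)$ \emph{admissible} if $H>0$, $0<\lambda<\Lambda$ and $\cs_\kappa(\lambda)\sin\frac\pi k<1$.
Decreasing $\lambda$ preserves admissibility. For such a pair there is a compact convex
triangle $\Delta=ABC\subset\M^2(\kappa)$ with $|AB|=\lambda$, angle $\frac\pi k$ at $A$ and angle $\frac\pi2$
at $B$. Its third angle $\gamma$ and its area $|\Delta|$ satisfy
\begin{equation}\label{eq:gamma}
\cos\gamma=\cs_\kappa(\lambda)\sin\tfrac\pi k,\qquad \kappa|\Delta|=\gamma+\tfrac\pi k-\tfrac\pi2.
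\end{equation}

Place $\Delta$ counterclockwise with $A$ at the origin. Lift the path $CABC$
horizontally, starting at $z=0$, and close it with a vertical segment $v$, whose
length is $2H|\Delta|$. Let $\Sigma$ be the disk given by (i). It is a quadrilateral with
angles $\frac\pi k,\frac\pi2,\frac\pi2,\frac\pi2$, and its interior is the graph of a function $w$. By the
maximum principle, $0\leq w\leq2H|\Delta|$. The angle function $\nu$ is a Jacobi field that
does not change sign, even after extension across the horizontal sides. By the
strong maximum principle it vanishes only on $v$. We identify $\Sigma\setminus v$ with
$\Delta\setminus\{C\}$, so that the sides of $\Sigma$ are $AB$, $BC$, $v$, $CA$, in this order. At $A$
and $B$ two horizontal geodesics meet, so $|\nu|=1$ there.

Let $\phi=(F,h)$ be the sister immersion, placed so that $\nu\leq0$ and $h=0$ on $v$. The
Laplacian of $h$ is $2H\nu$, and its conormal derivative vanishes on the other three
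sides. Hence $h>0$ off $v$. Since $|\nu|$ is the Jacobian of the vertical projection in
both spaces,
\begin{equation}\label{eq:area}
\int_\Sigma|\nu|=|\Delta|,\qquad \Length(v)=2H|\Delta|.
\end{equation}

Parametrize $AB$ by arc length $s\in[0,\lambda]$. In the vertical plane containing
$\phi(AB)$, write $\phi'=\cos\psi\,E-\sin\psi\,\partial_t$, where $E$ is a horizontal parallel unit
field and $|\psi|<\frac\pi2$. Then $\nu=-\cos\psi$, the normal curvature is $\psi'$, and
$\psi(0)=\psi(\lambda)=0$. Thus $F(AB)$ is a geodesic segment of length
\[
\ell(H,\lambda)=\int_0^\lambda\cos\psi\,\df s.
\]
Let $\kappa_v$ be the geodesic curvature of $F(v)$ with respect to $N$. It is also the
normal curvature of $v$.

\begin{lemma}\label{lem:sign}
In the interior of $AB$ and of $v$, respectively,
\[
\psi'<f(\psi):=H+\frac\epsilon{4H}\sin^2\psi,\qquad \kappa_v<H-\frac\epsilon{4H}.
\]
\end{lemma}

\begin{proof}
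Let $e$ and $\eta$ be the unit tangent and conormal of $\partial\Sigma$. Each side is a line of
curvature on which $\df h(e)\,\df h(\eta)=0$. So $q(e,\eta)=0$, that is, $Q$ is real along
$\partial\Sigma$. Its sign there is that of
\[
\sigma=q(e,e)-q(\eta,\eta)=
\begin{cases}4H\bigl(\psi'-f(\psi)\bigr)&\text{on }AB,\\
4H\bigl(\kappa_v-H+\frac\epsilon{4H}\bigr)&\text{on }v.\end{cases}
\]

Map $\Sigma$ conformally onto the upper half-plane, with the corners going to real
points $\zeta_1,\dots,\zeta_4$. By Schwarz reflection, $Q$ extends holomorphically to the
Riemann sphere minus these points. A corner of angle $\pi/n$ is a straight sector in
a conformal coordinate $u$ that linearizes the reflections in its sides, and $u^n$ is
a local coordinate at $\zeta_j$. As $Q/\df u^2$ is bounded, $Q/\df\zeta^2=O(|\zeta-\zeta_j|^{2/n-2})$,
so $Q$ has at most a simple pole at $\zeta_j$. Also $Q/\df\zeta^2=O(|\zeta|^{-4})$ at infinity.
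By Liouville's theorem,
\[
Q=\frac{q_0\,\df\zeta^2}{(\zeta-\zeta_1)(\zeta-\zeta_2)(\zeta-\zeta_3)(\zeta-\zeta_4)},\qquad q_0\in\R.
\]
Hence $\sigma$ has one and the same sign, possibly zero, on the opposite sides $AB$
and $v$. If $\sigma\geq0$, then $\psi'\geq H>0$ at every zero of $\psi$. This is incompatible with
$\psi(0)=\psi(\lambda)=0$. Therefore $\sigma<0$ on both sides.
\end{proof}

\subsection{Continuity arguments}
For $0\leq s<\Lambda$, define increasing functions $\psi_0$ and $r$, vanishing at $0$, by
\[
\tan\psi_0(s)=2H\tn_\kappa(\tfrac s2),\qquad \sn_\epsilon(\tfrac{r(s)}2)=\sn_\kappa(\tfrac s2).
\]
Differentiation gives $\psi_0'=f(\psi_0)$ and $r'=\cos\psi_0$. In particular $r$ is concave.
These are the slope and the radius along a meridian of the rotational $H$-surface
that meets its axis orthogonally.

\begin{lemma}\label{lem:period}
We have $-\psi_0(\lambda-s)\leq\psi(s)\leq\psi_0(s)$ and $r(\lambda)\leq\ell(H,\lambda)\leq\lambda$.
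\end{lemma}

\begin{proof}
Let $I=(s_1,s_2)$ be a component of $\{\psi\neq0\}$. If $\psi>0$ on $I$, Lemma~\ref{lem:sign} and
comparison of ordinary differential equations give $\psi(s)\leq\psi_0(s-s_1)$. If $\psi<0$ on
$I$, the same argument applied to $-\psi(s_2-\cdot)$ gives $-\psi(s)\leq\psi_0(s_2-s)$, because
$f$ is even. This proves the first claim. In both cases, by concavity of $r$,
\[
\int_I\cos\psi\geq r(|I|)\geq|I|\,\frac{r(\lambda)}\lambda.
\]
On $\{\psi=0\}$ we have $\cos\psi=1\geq r(\lambda)/\lambda$. Summing gives $\ell\geq r(\lambda)$, and $\ell\leq\lambda$ is clear.
\end{proof}

\begin{lemma}\label{lem:cont}
The numbers $\ell$, $h(A)$ and $h(B)$ depend continuously on the admissible pair $(H,\lambda)$.
\end{lemma}

\begin{proof}
We recall Nitsche's uniqueness argument~\cite{Nit}. Let $w_1,w_2$ be bounded solutions
of~\eqref{eq:mse}, smooth and equal on the boundary except at one point. Outside the
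disk of radius $\rho$ about that point, the integral of $\langle\nabla w_1-\nabla w_2,X_{w_1}-X_{w_2}\rangle$ is
$O(\rho)$, by the divergence theorem and $|X_{w_i}|<1$. The integrand is positive wherever
$\nabla w_1\neq\nabla w_2$, so $w_1=w_2$.

Now let $(H_n,\lambda_n)\to(H,\lambda)$. Extend the uniformly bounded functions $w_n$ by
half-turns across the horizontal sides. By (iv) they subconverge smoothly on
compact subsets of $\Delta\setminus\{C\}$, and by uniqueness the limit is $w$. The three numbers
are integrals of $|\nu|$ or $\df h$ along sides of $\Delta$. Both integrands are bounded by
$1$, so dominated convergence applies.
\end{proof}

Assume $0<4H^2<\alpha(m,k)$. By~\eqref{eq:T} this says that $\kappa\sn_\epsilon^2(\frac{\ell_0}2)<1$, so there
is $\lambda_0\in[\ell_0,\Lambda)$ with $r(\lambda_0)=\ell_0$. The pair $(H,\lambda_0)$ is admissible, since
\[
\cs_\kappa(\lambda_0)=1-2\kappa\sn_\epsilon^2(\tfrac{\ell_0}2)<1-2\epsilon\sn_\epsilon^2(\tfrac{\ell_0}2)
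=\frac{\cos\frac\pi m}{\sin\frac\pi k}.
\]
Lemma~\ref{lem:period} gives $\ell(H,\ell_0)\leq\ell_0\leq\ell(H,\lambda_0)$. Hence the period problem
\begin{equation}\label{eq:period}
\ell(H,\lambda)=\ell_0
\end{equation}
has a solution. By the same lemma, all its solutions lie in $[\ell_0,\lambda_0]$.

Given a solution of~\eqref{eq:period}, place $\phi$ so that $F(A)=a$, $F(B)=b$, and a
neighborhood of $AB$ is mapped to the side of $ab$ containing $T$. The differential
of $F$ is an isometry at $A$ and $B$. So the three vertical mirror planes of $\phi$ are
those over the sides of $T$. Glue copies of $\Sigma$ along $AB$, $BC$ and $CA$ according
to the reflection group of $T$. Since $\Sigma$ is combinatorially $T$ with the corner $c$
cut off, the result $\Sigma^+$ is homeomorphic to $\M^2(\epsilon)$ minus an open disk around
each center. Each of its boundary curves consists of $2m$ copies of $v$.

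Let $\Sigma_{H,m,k}$ be the union of $\Sigma^+$ and its mirror image in $\M^2(\epsilon)\times\{0\}$. It is
connected, smooth by (i) and (ii), and has the required symmetries. It is properly
immersed because $\Sigma$ is compact and the group is discrete. This proves the existence
statement.

\subsection{Limit surfaces}\label{sec:limits}
If $\kappa>0$, the meridian with slope $\psi_0$ generates the upper half of the $H$-sphere.
Its radius $R(H)=r(\Lambda)$ satisfies $\tn_\epsilon(\frac R2)=\frac1{2H}$. So $R$ is strictly decreasing,
and $R(H_*)=\ell_0$. Note that $\kappa>0$ for $H=H_*$, by~\eqref{eq:T}. We consider two kinds of
sequences of admissible pairs:
\begin{enumerate}
\item[(I)] $H_n\to0$ and $\lambda_n\to\ell_0$;
\item[(II)] $k\geq3$, $H_n\to H>0$ with $4H^2+\epsilon>0$, and $\delta_n=\Lambda(H_n)-\lambda_n\to0$.
\end{enumerate}
In (I), $\Delta_n$ tends to $T$. In (II), $\tn_\kappa|BC|=\sn_\kappa(\lambda)\tan\frac\pi k$ shows that $BC$ shrinks
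to the antipode of $A$, and $\Delta_n$ tends to a lune. Let $\Delta_\infty$ be the limit domain
with $c$, respectively the antipode, removed.

In both cases the proof of Lemma~\ref{lem:cont} shows that $w_n\to0$ smoothly on compact
subsets of $\Delta_\infty$, and that $\ell$ and $h(A)$ converge to the corresponding values for
$w=0$. By (ii), $\phi_n$ converges smoothly on compact subsets of $\Delta_\infty$ to the sister of
the graph $w=0$. In (I) this is $(T\setminus\{c\})\times\{0\}$. In (II) the graph is rotationally
invariant about $A$, so its sister is a sector of angle $\frac\pi k$ of the open upper half
of the $H$-sphere. In particular $\ell(H_n,\lambda_n)\to R(H)$ in case (II).

\begin{lemma}\label{lem:limit}
If the pairs solve~\eqref{eq:period}, then $\Sigma_{H_n,m,k}$ converges to the double slice in
case \textup{(I)} and to the stack in case \textup{(II)}. The convergence is smooth away from
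the set $\mathcal S$ of centers, respectively of equators.
\end{lemma}

\begin{proof}
The graph $z=0$ over $\Delta_n$, together with a vertical strip over $BC$, has the same
boundary as $\Sigma_n$. Since $\Sigma_n$ has least area,
\[
\Area(\Sigma_n)\leq\Area(\{z=0\}\text{ over }\Delta_n)+2H_n|\Delta_n|\,|BC|.
\]
The right-hand side tends to the area of the limit piece. So, for large $n$, the part
$U_n$ of $\Sigma_n$ outside a large compact subset of $\Delta_\infty$ has arbitrarily small area. The
arc separating $U_n$ from the rest of $\Sigma_n$ is mapped arbitrarily close to $\mathcal S$.

The sets $F_n(\Sigma_n)$ are uniformly bounded, because $F_n$ is open in the interior and
$\partial\Sigma_n$ has bounded length. Thus a unit ball meets a bounded number of copies of
$U_n$. By the monotonicity formula, the union of all copies has area at least a fixed
multiple of $\rho^2$ in each small ball of radius $\rho$ that is centered on it and misses
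its boundary. So this union lies arbitrarily close to $\mathcal S$.
\end{proof}

As $H\to0$ we have $\lambda_0\to\ell_0$, so item (a) follows from case (I). For item (b) we need
to know from which side $\ell$ approaches $R$.

\begin{lemma}\label{lem:above}
In case \textup{(II)}, $\ell(H_n,\lambda_n)>R(H_n)$ for all large $n$.
\end{lemma}

\begin{proof}
We drop the index $n$; constants do not depend on it. On $[0,\frac\lambda2]$ the function $\psi$ is
$C^1$-close to $\psi_0$, so $\psi\geq0$ there. Together with Lemma~\ref{lem:period}, this gives
$|\psi|\leq\psi_0$ on all of $[0,\lambda]$.

The distance $d$ from $B$ to the line $AC$ satisfies $\sn_\kappa(d)=\sn_\kappa(\delta)\sin\frac\pi k$, so it is
comparable to $\delta$. Four copies of $\Sigma$ around $B$ contain a minimal graph over the disk
of radius $d$ about $B$. The gradient of $\nu$ is bounded by $H$ plus the norm of the shape
operator, so by (iv) it is $O(1/\delta)$ over the disk of radius $\frac d2$. Since $|\nu(B)|=1$, there
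is $c_0>0$ such that $\cos\psi\geq\frac12$ on $[\lambda-c_0\delta,\lambda]$. Finally $r'(s)=\cos\psi_0(s)=O(\Lambda-s)$, whence
\[
\ell\geq r(\lambda-c_0\delta)+\tfrac12c_0\delta=R-O(\delta^2)+\tfrac12c_0\delta>R.\qedhere
\]
\end{proof}

We can now prove (b). By Lemma~\ref{lem:above}, $\ell(H_*,\lambda)>\ell_0$ for $\lambda$ close to $\Lambda$, while
$\ell(H_*,\ell_0)\leq\ell_0$. So~\eqref{eq:period} has a solution for $H=H_*$.

Next fix $H'>H_*$, so that $R(H')<\ell_0$. For small $\delta$,
\[
\ell(H_*,\Lambda(H_*)-\delta)>\ell_0>\ell(H',\Lambda(H')-\delta).
\]
Hence $(H,\Lambda(H)-\delta)$ solves~\eqref{eq:period} for some $H\in(H_*,H')$. Letting $H'\downarrow H_*$ and
$\delta\to0$, Lemma~\ref{lem:limit} gives surfaces converging to the stack.

Finally, let $(H_n,\lambda_n)$ solve~\eqref{eq:period} with $H_n\uparrow H_*$. Then $\ell=\ell_0\leq R(H_n)$, so by
Lemma~\ref{lem:above} the numbers $\delta_n$ stay away from $0$. As $\lambda_n\geq\ell_0$, a subsequence
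converges to an admissible pair. By Lemma~\ref{lem:cont}, the points
$(b,h_n(B))\in\Sigma_{H_n,m,k}$ then converge to a point over $b$ of positive height. The only
point of the stack over $b$ is $(b,0)$, so the surfaces do not converge to the stack.
\qed

\section{Proof of Theorem~\ref{thm:emb}}

Let $m=2$, $k=g+1$ and $0<H\leq\frac12$, so that $\epsilon=1$ and $\ell_0=\frac\pi2$. The surface $\Sigma^+$ is a
sphere with $k$ holes, made of $4k$ copies of $\Sigma$. Its double $\Sigma_{H,2,k}$ is therefore
compact and orientable of genus $g$. Item (a) is contained in Theorem~\ref{thm:tess}.

If $k=2n$, the symmetry group contains the half-turn about $a$ and the reflection in
the equator $bc$, hence the antipodal map. This map acts freely on $\s^2\times\R$,
reverses its orientation and preserves $N$. Once embeddedness is known, the quotient
is thus embedded, two-sided and non-orientable, with Euler characteristic
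$1-g=2-2n$. This is item (b).

Since $h>0$ in the interior of $\Sigma^+$, it remains to prove that $F\colon\Sigma^+\to\s^2$ is
injective. We first show that the boundary curves are simple.

\begin{lemma}\label{lem:curve}
Let $\Gamma\colon\R/L\mathbb Z\to\s^2$ be a smooth unit-speed curve with geodesic curvature $\kappa_\Gamma$.
Suppose that $\Gamma(s+\frac Lm)$ is obtained from $\Gamma(s)$ by a fixed rotation of angle $\frac{2\pi}m$
about $c$, where $m\geq2$. If $L<2\pi$ and $\int|\kappa_\Gamma|<2\pi$, then $\Gamma$ is simple.
\end{lemma}

\begin{proof}
The polar curve $\Gamma^*=\Gamma\times\Gamma'$ has the same symmetry, and its length is $\int|\kappa_\Gamma|$. If a
closed curve with this symmetry meets the great circle $c^\perp$, it visits $m$ equally
spaced points of that circle in turn, so it has length at least $2\pi$. Hence neither
$\Gamma$ nor $\Gamma^*$ meets $c^\perp$. After changing the sign of $c$ and reversing $\Gamma$ if necessary,
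$\langle\Gamma,c\rangle>0$ and $\langle\Gamma^*,c\rangle>0$.

In polar coordinates $(\rho,\varphi)$ about $c$, we have $\langle\Gamma^*,c\rangle=\varphi'\sin^2\rho$. So $0<\rho<\frac\pi2$ and
$\varphi'>0$, and the angle $\vartheta$ from $\partial_\rho$ to $\Gamma'$ stays in $(0,\pi)$. Integrating
$\kappa_\Gamma=\vartheta'+\varphi'\cos\rho$ and $1\geq\varphi'\sin\rho$, we find
\[
\int\varphi'\leq\int(\cos\rho+\sin\rho)\,\varphi'\leq\int|\kappa_\Gamma|+L<4\pi.
\]
Thus $\varphi$ increases strictly and by exactly $2\pi$, and $\Gamma$ is simple.
\end{proof}

\begin{lemma}\label{lem:graph}
The map $F\colon\Sigma^+\to\s^2$ is injective.
\end{lemma}

\begin{proof}
In the interior, $F$ is a local diffeomorphism because $\nu<0$. Near a boundary point,
take Fermi coordinates $(x,y)$ along the boundary curve, with $\partial_y=N$ on it. There
$\Sigma^+$ is a graph $y=u(x,t)$, $t\geq0$, and $\nu<0$ means that $u_t>0$ for $t>0$. So $F$ maps a
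neighborhood of the point homeomorphically onto a half-neighborhood on the side of
$N$. Thus $F$ makes $\Sigma^+$ a surface of curvature $1$ with smooth boundary and inner
normal $N$. By~\eqref{eq:area}, its area is $\mathcal A=4k|\Delta|$.

We claim that $\mathcal A<4\pi$. From $r(\lambda)\leq\ell=\frac\pi2$ we get
$\cs_\kappa(\lambda)=1-2\kappa\sin^2\frac{r(\lambda)}2\geq1-\kappa=-4H^2$. By~\eqref{eq:gamma} and the concavity of the sine,
\[
\cos\gamma\geq-4H^2\sin\tfrac\pi k\geq-\sin\bigl(4H^2\tfrac\pi k\bigr).
\]
The second inequality is strict if $H<\frac12$. The first is strict if $H=\frac12$, since
$\cs_\kappa(\lambda)>-1$. Therefore $\gamma<\frac\pi2+4H^2\frac\pi k$, and~\eqref{eq:gamma} gives $\kappa|\Delta|<\kappa\frac\pi k$, as claimed.

The $k$ boundary curves are congruent, and $\kappa_v\leq H-\frac1{4H}\leq0$ on them by
Lemma~\ref{lem:sign}. By~\eqref{eq:area} and the Gauss--Bonnet formula, each of them satisfies
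\[
L=\frac{2H\mathcal A}k<2\pi,\qquad \int|\kappa_v|=2\pi-\frac{4\pi-\mathcal A}k<2\pi.
\]
By Lemma~\ref{lem:curve}, $F$ maps each boundary curve homeomorphically onto a Jordan
curve. Attach to $\Sigma^+$, along each of them, the disk that this Jordan curve bounds on
the side opposite to $N$. We obtain a closed connected surface with a local
homeomorphism to $\s^2$ that extends $F$. This is a covering map, hence a
homeomorphism.
\end{proof}

This completes the proof of Theorem~\ref{thm:emb}.

\begin{remark}
The same proof shows that $\Sigma_{H,m,k}$ is embedded for every spherical tessellation
when $H\leq\frac12$. There are at least two holes, so we only need $\mathcal A<4\pi$, that is,
$|\Delta|<|T|$. Let $m\geq3$, and put $p(x)=(1-2x\sin^2\frac{\ell_0}2)\sin\frac\pi k$ and $G=\arccos p$ on
$[0,2]$. Then $G(0)=\frac\pi2-\frac\pi k$, $G(1)=\frac\pi m$, and $\gamma\leq G(\kappa)$ by Lemma~\ref{lem:period}. Since $p$
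is affine and decreasing with $p(1)>0$, we have $G'(1+y)<G'(1-y)$ for $0<y<1$, and
the right-hand side increases with $y$. So the mean of $G'$ on $[1,\kappa]$ is less than
its mean on $[0,1]$. This gives $\kappa|\Delta|\leq G(\kappa)-G(0)<\kappa(G(1)-G(0))=\kappa|T|$.
\end{remark}

\end{document}
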